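\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kpi}{\ensuremath{K(\pi,1)}}

\title{The aspherical strata of genus-one differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide, for every connected component of the strata of genus-one differentials except one, whether it is an orbifold $K(\pi,1)$. With four zeros and poles in total, the answer is an explicit numerical condition on their orders, and both outcomes occur infinitely often. With five or more, every component is non-aspherical apart from those of signature $\pm(1,1,1;-1,-2)$, which we show are aspherical, and possibly that of signature $(1,1,1;-1,-1,-1)$, which remains undecided.
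\end{abstract}
\maketitle

\section{Introduction}

\subsection{Genus-one strata and the \texorpdfstring{$K(\pi,1)$}{K(pi,1)}-problem}

Fixing the orders of the zeros and poles of a differential on a Riemann surface defines a stratum. Kontsevich and Zorich conjectured that the connected components of holomorphic strata are aspherical \cite{KZ97}, and the question makes sense equally for meromorphic differentials and $k$-differentials. The answer is positive for hyperelliptic components and for some components in low genus related to root systems \cite{LM14}.

The first negative answers were found in genus one by Chen, Huang, Qiu and Yu \cite{CHQY1}. They later disproved the original conjecture \cite{CHQY2}, in one of their two proofs by carrying the genus-one examples to higher genus with Smith theory. Their examples leave out infinitely many genus-one components with few zeros and poles. In this paper we settle all of these but one.

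We begin with notation. Let
\[
 \mu=(m_1,\ldots,m_s;-n_1,\ldots,-n_t),\qquad m_j,n_k>0,\qquad \sum m_j=\sum n_k,
\]
be a tuple of integers, considered up to order. Put $N=s+t$, let $d$ be the greatest common divisor of the entries, and put $\bar\mu=\mu/d$. We write $\cP_1(\mu)=\cP_1(d\bar\mu)$ for the moduli space of genus-one curves with $N$ distinct labeled points such that the divisor with coefficients $\bar\mu$ has \emph{exact} order $d$ in the Picard group. It is empty for $\mu=(1;-1)$, which we exclude, and connected otherwise. For every $k$, the connected components of the projectivized stratum of genus-one $k$-differentials of type $\mu$ are the nonempty spaces $\cP_1(e\bar\mu)$ with $e\mid d$; see \cite[Section~1.1]{CHQY1}. Thus $\cP_1(\mu)$ always denotes a single component here, and every component arises in this way. Homotopy groups of moduli spaces are orbifold homotopy groups.

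By \cite[Theorem~1.1]{CHQY1}, the component $\cP_1(\mu)$ is not a \Kpi\ if $\max(s,t)\ge4$, or if $d\ge2$ and $\max(s,t)\ge3$. The genus-one criterion in \cite[Theorem~1.4]{CHQY2} also assumes $\max(s,t)\ge4$. Our main result replaces these sufficient conditions by a necessary and sufficient one.

\begin{theorem}\label{thm:main}
Let $\mu\ne(1,1,1;-1,-1,-1)$. Then $\cP_1(\mu)$ is a \Kpi\ if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s+t\le3$;
\item $s+t=4$ and some entry of $\mu$ is $\pm1$;
\item $s=t=2$ and $|m_j-n_k|\le1$ for all $j,k$;
\item $\mu=\pm(1,1,1;-1,-2)$.
\end{enumerate}
If none of these holds, then the fiber of $\cP_1(\mu)$ over the modular curve, which has dimension $N-2$, contains $\Z^{N-1}$ in its fundamental group.
\end{theorem}

Up to sign, case (c) consists of $(m,m;-m,-m)$, $(m,m+1;-m,-m-1)$ and $(m,m;-m-1,-m+1)$. Asphericity is therefore not determined by $s$, $t$ and $d$. For example, $(1,2,3;-6)$ and $(2,4;-3,-3)$ give aspherical components, while $(2,2,3;-7)$ and $(2,5;-3,-4)$ do not. We do not know whether the excluded component $\cP_1(1,1,1;-1,-1,-1)$ is a \Kpi.

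\subsection{Unprojectivized strata and stability conditions}

The unprojectivized component $\mathcal H_1(\mu)$ is a $\C^*$-bundle over $\cP_1(\mu)$, so it is aspherical if $\cP_1(\mu)$ is. The converse is proved in \cite{CHQY1}, just after Theorem~1.1 there. Hence we obtain the same list.

\begin{theorem}\label{thm:unproj}
Let $\mu\ne(1,1,1;-1,-1,-1)$. Then $\mathcal H_1(\mu)$ is a \Kpi\ if and only if one of \textup{(a)--(d)} holds.
\end{theorem}

Components of strata of quadratic differentials are covered by components of spaces of Bridgeland stability conditions, through the correspondences recalled in \cite[Section~1.2]{CHQY1}. Coverings preserve higher homotopy groups, so Theorem~\ref{thm:unproj} also decides the asphericity of these stability components in genus one, with the same exception.

\subsection{Proof strategy and related work on arrangements}

Following \cite{CHQY1}, we fix the elliptic curve and pass to an infinite hyperplane arrangement. This reduction is the only result of that paper used in the proof of Theorem~\ref{thm:main}.

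For non-asphericity we exhibit free abelian subgroups of too large a rank. This type of obstruction goes back to the simple triangle test of Falk--Randell \cite{FR87}, and in \cite{CHQY1} such subgroups come from generic hyperplane sections. The local arrangements in the remaining cases need not be generic sections, and we find the subgroups from the shapes of real chambers instead. We pass from few points to many by restriction to a hyperplane. For finite central arrangements this step is due to M\"ucksch \cite[Theorem~4.1]{Mu26}, who also gives a different extension of the triangle test.

For asphericity with four points, we prove a criterion for arrangements of elliptic curves in an abelian surface (Theorem~\ref{thm:slopes}). It builds on Falk's complex and weight test \cite{Fa95}, and on Paris's use of that test for finite real arrangements whose lines are divided into two classes \cite{Pa95}. Our arrangements are not complexified real. We handle this by applying the test twice, first to imaginary parts and then to real parts. Another approach, through CAT(0) branched covers, is due to Allcock \cite{Al13} and Panov--Petrunin \cite{PP16}. It is suited to symmetric cases such as $(1,1,1;-3)$, where the arrangement has type $G_2$. Finally, in case (d) we show that the whole stratum is covered by the complement of the affine Weyl arrangement of type $F_4$, and apply the theorem of Paolini--Salvetti \cite{PS21}.

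Section~\ref{sec:fixed} sets up the arrangements. Section~\ref{sec:obstruction} develops the obstruction, and Section~\ref{sec:negative} applies it. Section~\ref{sec:slopes} proves the asphericity criterion, and Section~\ref{sec:positive} treats cases (a)--(d).

\section{From strata to hyperplane arrangements}\label{sec:fixed}

Write $\bar\mu=(w_1,\ldots,w_N)$. By \cite[Section~2 and the proof of Proposition~2.1]{CHQY1}, the space $\cP_1(\mu)$ is a locally trivial fibration over the modular curve of pairs $(E,\tau)$ with $\tau\in E$ of exact order $d$. Its fiber is the connected space
\[
 F_\tau(E)=\Bigl\{x\in E^N:\ \sum w_jx_j=\tau,\ x_j\ne x_k\text{ for }j\ne k\Bigr\}\Big/E .
\]
The base is aspherical, so $\cP_1(\mu)$ and $F_\tau(E)$ have the same higher homotopy groups. We take $E=\C/\Z[i]$ and $\tau=1/d$.

For any tuple $w$ of $N\ge3$ nonzero integers with sum zero, and any $c\in\R$, put
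\[
 V(w,c)=\Bigl\{x\in\R^N:\sum w_jx_j=c\Bigr\}\Big/\R(1,\ldots,1).
\]
No difference $x_j-x_k$ is constant on this affine space. In its complexification we consider the arrangements
\[
 \cE(w,c)=\{x_j-x_k=\lambda\}_{\lambda\in\Z[i]},\qquad
 \cR(w,c)=\{x_j-x_k=\lambda\}_{\lambda\in\Z},
\]
and, for $c=0$, the central arrangement $\cC(w)=\{x_j=x_k\}$. All arrangements in this paper are locally finite, and $M(\cA)$ denotes the complex complement of $\cA$. If $c\equiv1/d\pmod\Z$, then $M(\cE(\bar\mu,c))$ covers $F_\tau(E)$. This gives the following.

\begin{proposition}\label{prop:transfer}
Let $N\ge3$ and $c\equiv1/d\pmod\Z$. Then $\cP_1(\mu)$ is a \Kpi\ if and only if $M(\cE(\bar\mu,c))$ is.
\end{proposition}

Suppose that each hyperplane of an arrangement $\cA$ in $\C^r$ has the form $H'+iH''$, with $H',H''$ parallel real hyperplanes. Suppose also that the real parts $H'$ form a locally finite arrangement $\re\cA$. For $p\in\R^r$, let $\cA_p\subset\cA$ consist of the hyperplanes with $p\in H'$. We use the following version of Oka's localization argument; compare \cite[Proposition~3.1]{CHQY1}.

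\begin{lemma}\label{lem:retract}
Let $U\subset\R^r$ be open and star-shaped about $p$, and suppose that every member of $\re\cA$ meeting $U$ contains $p$. Put $M_U=M(\cA)\cap(U+i\R^r)$. Then the composite $M_U\subset M(\cA)\subset M(\cA_p)$ is a homotopy equivalence. In particular, $M(\cA_p)$ is a homotopy retract of $M(\cA)$.
\end{lemma}

\begin{proof}
We have $M_U=M(\cA_p)\cap(U+i\R^r)$. Shrink the real part radially into a small ball about $p$, keeping the imaginary part fixed. This homotopy preserves both $M(\cA_p)$ and $M_U$, and it moves the first into the second.
\end{proof}

The lemma applies to $\cC(w)\subset\cR(w,0)$. With real and imaginary parts interchanged, it applies to $\cR(w,c)\subset\cE(w,c)$.

\section{Restriction and the two-wall obstruction}\label{sec:obstruction}

Call an arrangement $\cA$ in an $r$-dimensional complex affine space \emph{obstructed} if $\pi_1(M(\cA))$ contains $r+1$ commuting elements whose vectors of winding numbers around the hyperplanes are linearly independent.

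\begin{lemma}\label{lem:inherit}
If $\cA$ is obstructed, then $\pi_1(M(\cA))$ contains $\Z^{r+1}$ and $M(\cA)$ is not a \Kpi. Moreover, $\cA$ is obstructed in each of the following situations:
\begin{enumerate}
\item a subarrangement $\cA_p$ as in Lemma~\ref{lem:retract} is obstructed;
\item $\cA$ is central and a decone of $\cA$ is obstructed;
\item the restriction $\cA^H$ to some $H\in\cA$ is obstructed.
\end{enumerate}
\end{lemma}

\begin{proof}
The $r+1$ elements generate $\Z^{r+1}$. The Stein manifold $M(\cA)$ has the homotopy type of a CW complex of dimension at most $r$ \cite{AF59}. Since $\Z^{r+1}$ has cohomological dimension $r+1$, this complex is not aspherical.

Assertion (1) follows from Lemma~\ref{lem:retract}. Assertion (2) holds because $M(\cA)$ is the product of $\C^*$ and the complement of the decone. For (3), let $\nu$ be a unit normal vector of $H$, and let $\rho(x)$ be half the distance from $x$ to the union of the other hyperplanes. Consider
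\[
 M(\cA^H)\times S^1\longrightarrow M(\cA),\qquad (x,\zeta)\longmapsto x+\rho(x)\zeta\nu .
\]
The image of a loop winds around $H$ as often as $\zeta$ winds around $0$. It winds around a hyperplane $K$ transverse to $H$ as often as $x$ winds around $K\cap H$. So $r$ independent commuting elements for $\cA^H$, together with the circle, give $r+1$ for $\cA$.
\end{proof}

For the rest of this section, $\cA$ is a complexified real line arrangement. We recall the positive paths of Deligne and Salvetti \cite{De72,Sa87}, using real chambers as base points. For chambers $A\ni a$ and $B\ni b$, let $[A,B]$ be the class of the path $a+(u+i\sin\pi u)(b-a)$, $0\le u\le1$. Paths are composed from left to right. The basic relation is
\begin{equation}\label{eq:compose}
 [A,B][B,C]=[A,C]\quad\text{if no line separates $B$ from both $A$ and $C$.}
\end{equation}
Indeed, choose $c\in C$. Every line crossing $ab$ or $bc$ crosses $ac$ in the same direction. Hence all imaginary parts can be deformed to multiples of $c-a$, and the triangle $abc$ then supplies a homotopy.

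If $L$ is a wall of $A$, and $A'$ is the adjacent chamber across $L$, put $\gamma_L^A=[A,A'][A',A]$. This is a meridian of $L$. If $L$ is also a wall of a chamber $B$ on the same side as $A$, with neighbor $B'$ across $L$, then \eqref{eq:compose} gives
\begin{equation}\label{eq:square}
 [A,B][B,B']=[A,A'][A',B'].
\end{equation}
Applying this on both sides of $L$, we get
\begin{equation}\label{eq:slide}
 [A,B]\,\gamma_L^B\,[A,B]^{-1}=\gamma_L^A .
\end{equation}

Now let $p$ be a vertex of $A$, lying on the walls $L_1,L_2$, and put $\gamma_1=\gamma_{L_1}^A$ and $\gamma_2=\gamma_{L_2}^A$. If $p$ is a double point, these commute. If $p$ is a triple point with third line $L_3$, let $A'$ be the neighbor of $A$ across $L_2$, and put
\[
 \gamma_3=[A,A']\,\gamma_{L_3}^{A'}\,[A,A']^{-1}.
\]
Then $\gamma_1,\gamma_2,\gamma_3$ are standard generators in a transverse line passing near $p$, so they generate the local fundamental group at $p$. That group has a central element winding once around each of the three lines, namely the rotation about $p$. In both cases we conclude:
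\begin{itemize}
\item[$(*)$] If some $\xi\in\pi_1(M(\cA),A)$ commutes with all the $\gamma_j$ and has nonzero winding number around a line missing $p$, then $\cA$ is obstructed.
\end{itemize}

\begin{proposition}\label{prop:walls}
Suppose that two walls $L_1,L_2$ of a chamber $B$ meet at a point $p\notin\overline B$. Then $\cA$ is obstructed in each of the following cases:
\begin{enumerate}
\item $p$ is a double point;
\item $p$ is a triple point, and its third line $L_3$ is a wall of the neighbor $B'$ of $B$ across $L_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lines through $p$ cut the plane into sectors, and the sector containing $B$ is bounded by $L_1$ and $L_2$. Let $A$ be the chamber in this sector with vertex $p$, and put $\xi=[A,B][B,A]$. Since $A\ne B$, some line separates them. This line misses $p$, and $\xi$ winds once around it. By \eqref{eq:slide}, $\xi$ commutes with $\gamma_1$ and $\gamma_2$.

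In case (2), the element $\xi'=[A',B'][B',A']$ likewise commutes with $\gamma_{L_3}^{A'}$. Two applications of \eqref{eq:square} give $\xi[A,A']=[A,A']\xi'$, so $\xi$ commutes with $\gamma_3$. Now apply $(*)$.
\end{proof}

One family of signatures needs a variant of this argument.

\begin{lemma}\label{lem:nine}
For $\alpha,\beta>0$, the following arrangement of nine lines is obstructed:
\[
 u\in\{-\alpha,0,\beta\},\qquad v\in\{-\alpha,0,\beta\},\qquad u+v\in\{-\alpha,\beta\},\qquad u=v .
\]
\end{lemma}

\begin{proof}
The point $p=(-\alpha,-\alpha)$ is a triple point, on $L_1=\{u=-\alpha\}$, $L_2=\{u=v\}$ and $L_3=\{v=-\alpha\}$. Put $K=\{u+v=\beta\}$. Consider the rectangular chamber $Q=(-\alpha,0)\times(0,\beta)$ and the following triangular chambers:
\[
\begin{array}{c|l|l}
 &\text{vertices}&\text{lines separating it from }Q\\ \hline
 A& p,\ (-\alpha,0),\ (-\alpha/2,-\alpha/2)& v=0,\ \ u+v=-\alpha\\
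 B& (0,0),\ (0,\beta),\ (\beta/2,\beta/2)& u=0\\
 C& (-\alpha,\beta),\ (0,\beta),\ (-\alpha,\alpha+\beta)& v=\beta
\end{array}
\]
We verify $(*)$ for the meridian $\xi=[A,B]\gamma_K^B[A,B]^{-1}$ of $K$.

The vertex $K\cap L_2$ of $B$ is a double point, so $\xi$ commutes with $\gamma_2$ by \eqref{eq:slide}. Next, \eqref{eq:compose} and the table give
\[
 h:=[A,B][C,B]^{-1}=[A,Q][C,Q]^{-1}.
\]
The line $K$ is a wall of $B$ and $C$, and $L_1$ is a wall of $A$, $Q$ and $C$. Applying \eqref{eq:slide} to the two expressions for $h$, we obtain $h\gamma_K^Ch^{-1}=\xi$ and $h\gamma_{L_1}^Ch^{-1}=\gamma_1$. The vertex $K\cap L_1$ of $C$ is a double point, so $\xi$ commutes with $\gamma_1$.

Finally, the symmetry $u\leftrightarrow v$ takes $A,B$ to their neighbors $A',B'$ across $L_2$. Hence $\xi'=[A',B']\gamma_K^{B'}[A',B']^{-1}$ commutes with $\gamma_{L_3}^{A'}$. By \eqref{eq:square}, and by \eqref{eq:slide} for the wall $K$ of $B$ and $B'$, we have $[A,A']\xi'[A,A']^{-1}=\xi$. Thus $\xi$ commutes with $\gamma_3$.
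\end{proof}

\section{The non-aspherical components}\label{sec:negative}

In this section $w$ need not be primitive. Given an ordering of its entries, put
\[
 g_j=x_{j+1}-x_j\quad(j<N),\qquad g_N=1+x_1-x_N,\qquad S_j=c+w_1+\cdots+w_j .
\]
In these coordinates, $V(w,c)$ is defined by $\sum g_j=1$ and $\sum S_jg_j=0$.

We use two situations: the arrangement $\cR(w,c)$ with $N=4$, and the arrangement $\cC(w)$ with $N=5$, where $S_5=c=0$. In both, suppose that two of $S_1,\ldots,S_4$ are positive and two are negative. Then
\[
 B=\{g_1,g_2,g_3,g_4>0\}
\]
is a chamber with the four walls $g_j=0$. It is a quadrilateral in the first situation and a cone over a quadrilateral in the second. Two walls whose $S_j$ have the same sign are opposite sides. Note also that changing the sign of $w$ or of $c$ gives isomorphic arrangements.

\begin{proposition}\label{prop:four}
Let $N=4$ and $\epsilon>0$, and assume $|w_j|>\epsilon$ for all $j$. If $w$ has two entries of each sign, assume also that $|w_j+w_k|>\epsilon$ for some pair of entries of opposite signs. Then $\cR(w,c)$ is obstructed for some $c\equiv\epsilon\pmod\Z$.
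\end{proposition}

\begin{proof}
Suppose first that there are two entries of each sign. Order them so that $w_1,w_3>0$ and $q=-(w_1+w_2)>\epsilon$. It suffices to treat $c=-\epsilon$. Then
\[
 (S_1,\ldots,S_4)=(w_1-\epsilon,\ -q-\epsilon,\ -w_4-\epsilon,\ -\epsilon)
\]
has signs $(+,-,+,-)$. The opposite walls $g_1=0$ and $g_3=0$ meet at the point where $x_1=x_2$, $x_3=x_4$ and $x_3-x_2=-\epsilon/q$. Since $\epsilon/q\notin\Z$, this is a double point, and Proposition~\ref{prop:walls}(1) applies.

Otherwise we may assume $w_1,w_2,w_3>0$. Take $c=\epsilon-w_1-w_2$. Then
\[
 (S_1,\ldots,S_4)=(\epsilon-w_2,\ \epsilon,\ \epsilon+w_3,\ \epsilon-w_1-w_2)
\]
has signs $(-,+,+,-)$. The opposite walls $L_1=\{g_4=0\}$ and $L_2=\{g_1=0\}$ meet where $x_1=x_2=x_4-1$ and $x_4-x_3=-\epsilon/w_3\notin\Z$. This is a triple point with third line $L_3=\{x_4=x_2+1\}$. The chamber $B'$ across $L_2$ is obtained by interchanging the indices $1$ and $2$. This leaves the signs of the $S_j$ unchanged, so $L_3$ is a wall of $B'$. Proposition~\ref{prop:walls}(2) applies.
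\end{proof}

To \emph{merge} two entries $w_j,w_k$ of the same sign is to replace them by their sum. If $w'$ is the resulting tuple and has at least three entries, then $\cR(w',c)$ and $\cC(w')$ are the restrictions of $\cR(w,c)$ and $\cC(w)$ to $x_j=x_k$. By Lemma~\ref{lem:inherit}(3), an obstruction for $w'$ gives one for $w$.

\begin{proposition}\label{prop:five}
Let $N\ge5$. If $w$ is not, up to order, a multiple of $(1,1,1;-1,-2)$ or of $(1,1,1;-1,-1,-1)$, then $\cC(w)$ is obstructed.
\end{proposition}

\begin{proof}
Let $N=5$. Given two opposite walls of $B$, we decone by setting one of the other two coordinates $g_j$ equal to $1$. In the decone, the two walls meet at a point $p$ where the last of the four coordinates is negative, so $p\notin\overline B$. The equations of the two walls group $x_1,\ldots,x_5$ into three blocks. If all three blocks have nonzero total weight, then they occupy distinct positions at $p$: if two coincided, the equation $\sum w_jx_j=0$ would force all three to coincide. In that case the lines through $p$ are exactly those given by pairs within a block.

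Suppose that four entries have the same sign, say positive, and let $w_3$ be the negative one. The signs of $S_1,\ldots,S_4$ are $(+,+,-,-)$. The walls $L_1=\{g_2=0\}$ and $L_2=\{g_1=0\}$ give the blocks $123|4|5$, all of nonzero weight, so $p$ is a triple point. Interchanging the indices $1$ and $2$ shows that $x_1=x_3$ is a wall of $B'$. Proposition~\ref{prop:walls}(2) applies.

Otherwise we may assume that the entries are $a_1\ge a_2\ge a_3>0$ and $-b_1,-b_2$, with $0<b_1\le b_2$. There are four cases.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Suppose $a_1>b_1$. Use the order $(a_2,-b_2,a_3,a_1,-b_1)$. Here $S_2<S_3=b_1-a_1<0$, so the signs are $(+,-,-,+)$. The walls $g_1=0$ and $g_4=0$ give the blocks $12|3|45$, of nonzero weights $S_2$, $a_3$, $a_1-b_1$. So $p$ is a double point, and Proposition~\ref{prop:walls}(1) applies.

\item Suppose $a_1\le b_1$, $a_3<b_1$ and $a_1<b_2$. Use the order $(a_3,-b_1,a_1,-b_2,a_2)$. The partial sums $a_3$, $a_3-b_1$, $b_2-a_2$, $-a_2$ have signs $(+,-,+,-)$. The walls $g_1=0$ and $g_3=0$ give the blocks $12|34|5$, of nonzero weights $a_3-b_1$, $a_1-b_2$, $a_2$. Again Proposition~\ref{prop:walls}(1) applies.

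\item Suppose $a_1\le b_1$ and $a_1=b_2$. Then $w=(a_1,a_2,a_3,-a_1,-a_1)$ with $a_1=a_2+a_3$. Normalize $x_1=0$, decone by $x_2-x_3=a_1$, and put $u=x_4$, $v=x_5$. Then $x_2=u+v+a_3$ and $x_3=u+v-a_2$. The decone is the arrangement of Lemma~\ref{lem:nine} with $\alpha=a_3$ and $\beta=a_2$.

\item Suppose $a_1\le b_1$ and $a_3=b_1$. Then $w$ is a multiple of $(1,1,1;-1,-2)$, which is excluded.
\end{enumerate}
By Lemma~\ref{lem:inherit}(2), this proves the case $N=5$.

Now let $N\ge6$. If at least four entries have the same sign, merge until four of that sign and one of the other remain. Otherwise there are three entries of each sign, and we may assume that the positive ones are not all equal. Merging two negative entries then gives a tuple of length five that is not excluded.
\end{proof}

\begin{proof}[Proof of the non-asphericity part of Theorem~\ref{thm:main}]
Assume that none of (a)--(d) holds, and put $w=\bar\mu$ and $\epsilon=1/d$. If $N=4$, the failure of (b) and (c) is exactly the hypothesis of Proposition~\ref{prop:four}. If $N\ge5$ and $d\ge2$, merge until three entries of one sign and one of the other remain. Proposition~\ref{prop:four} applies to the result, because $\epsilon<1$. If $N\ge5$ and $d=1$, apply Proposition~\ref{prop:five}.

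In each case, Lemma~\ref{lem:inherit} shows that $\cR(w,c)$, and hence $\cE(w,c)$, is obstructed for some $c\equiv1/d\pmod\Z$. So $\pi_1(F_\tau(E))$ contains $\Z^{N-1}$, and $\cP_1(\mu)$ is not a \Kpi\ by Proposition~\ref{prop:transfer}.
\end{proof}

\section{The two-slope criterion}\label{sec:slopes}

Consider an arrangement of lines in $\R^2$, or of lines with real slopes in $\C^2$. Call it \emph{balanced} if the lines are not all parallel, none is parallel to a coordinate axis, and every intersection point lies both on a line of positive slope and on a line of negative slope.

\begin{theorem}\label{thm:slopes}
Let $\cA$ be a finite union of families of lines $\{\alpha(z)=c+\lambda\}_{\lambda\in\Z[i]}$ in $\C^2$, where each $\alpha$ is a nonzero real linear form and each $c$ is real. If $\cA$ is balanced, then $M(\cA)$ is a \Kpi.
\end{theorem}

We first recall the weight test. Let $D$ be a polygonal $2$-complex with a nonnegative angle assigned to each corner, so that the angles of every $k$-gon sum to $(k-2)\pi$. The angles give lengths to the edges of the vertex links. The \emph{link condition} says that every embedded cycle in every link has length at least $2\pi$. The \emph{turning} of an edge path at a vertex is $\max(0,\pi-\delta)$, where $\delta$ is the distance in the link between the incoming and the outgoing edge.

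\begin{lemma}\label{lem:weight}
If $D$ is simply connected and satisfies the link condition, then $D$ is contractible, and every nonconstant closed edge path has total turning at least $2\pi$.
\end{lemma}

\begin{proof}
The link condition implies that $D$ is aspherical, by Gersten's weight test \cite{Ge87}. For the second assertion, fill the path with a reduced disc diagram. By the combinatorial Gauss--Bonnet formula \cite[Theorem~4.6]{MW02}, the numbers
\[
 2\pi-\pi\chi(\operatorname{link}v)-(\text{angle sum at }v)
\]
add up to $2\pi$ over the vertices $v$ of the diagram. At an interior vertex this number is at most $0$, because its link maps to a closed path without backtracking. It is also at most $0$ at a vertex with disconnected link. Every other vertex is visited once by the boundary path, and there the number is at most the turning.
\end{proof}

\subsection*{The complex of an arrangement}

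Let $\cA$ be a balanced arrangement in $\C^2$ such that $\re\cA$ is locally finite and has bounded chambers. Let $\varpi\colon\widetilde M\to\R^2$ be the real part map on the universal cover of $M(\cA)$. For a face $\sigma$ of $\re\cA$, let $U_\sigma$ be its open star.

Following Falk \cite{Fa95}, we form a polygonal complex $D(\cA)$. It has one copy of $\sigma$ for each component of $\varpi^{-1}(U_\sigma)$, and incidence is given by reverse inclusion of components. It maps to $\R^2$, homeomorphically on each closed cell.

By Lemma~\ref{lem:retract}, each component of $\varpi^{-1}(U_\sigma)$ is a universal cover of $M_{U_\sigma}\simeq M(\cA_p)$, where $p\in\sigma$. It is contractible when $\sigma$ is a chamber or an edge, since the lines of $\cA_p$ are then parallel. Suppose that $M(\cA_v)$ is aspherical for every vertex $v$ as well. A nonempty intersection of open stars is an open star, so the nerve theorem gives
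\begin{equation}\label{eq:nerve}
 D(\cA)\simeq\widetilde M .
\end{equation}

Define the angle of a corner to be $\pi/2$ times the number of the four half-axis directions that it contains. A half-plane then has angle $\pi$. The exterior angles of a convex polygon contain each half-axis direction exactly once. Hence the angles of any convex $k$-gon with no side parallel to an axis sum to $(k-2)\pi$.

Translate a vertex $v$ of $\re\cA$ to the origin. Then $M(\cA_v)$ becomes
\[
 X=X(\cB)=\C^2\setminus\bigcup_{L\in\cB}(\vec L+iL),
\]
where $\cB=\cB_v$ is the real arrangement of imaginary parts of the lines of $\cA_v$, and $\vec L$ is the line through $0$ parallel to $L$. The arrangement $\cB_v$ is balanced, because its lines through a point $y$ correspond to the lines of $\cA$ through $v+iy$.

By a \emph{quadrant} we mean a closed coordinate quadrant with the origin removed. For a quadrant $Q$, put $X_Q=X\cap(Q+i\R^2)$. If $Q$ and $Q'$ are adjacent, then $X_Q\cap X_{Q'}$ is convex, and we take the base point there. Call a balanced real arrangement $\cB$ \emph{good} if $X(\cB)$ is aspherical and, for all adjacent quadrants $Q,Q'$, the following holds:
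\begin{equation}\label{eq:good}
 \text{if $a\in\pi_1(X_Q)$ and $b\in\pi_1(X_{Q'})$ satisfy $ab=1$ in $\pi_1(X)$, then $a=1$ and $b=1$.}
\end{equation}
Equivalently, the two groups inject into $\pi_1(X)$ and intersect trivially. When proving \eqref{eq:good}, we may assume by symmetry that $Q$ and $Q'$ are the first and second quadrants.

\begin{lemma}\label{lem:link}
If $\cB_v$ is good for every vertex $v$ of $\re\cA$, then $D(\cA)$ is simply connected and satisfies the link condition, and $M(\cA)$ is a \Kpi.
\end{lemma}

\begin{proof}
The real lines through $v=0$ divide the plane into rays and open sectors. For a ray $\rho$, let $W_\rho$ be the union of $\rho$ and its two adjacent sectors. By Lemma~\ref{lem:retract}, the link of a vertex over $v$ can be read in the universal cover $\widetilde X$. Its vertices are the components of the parts of $\widetilde X$ lying over the sets $W_\rho$, and its edges are the components lying over the sectors.

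Since slopes of both signs occur at $v$, the four half-axes lie in four distinct sectors. The edges over these sectors have length $\pi/2$, and we call them long. All other edges have length $0$.

Delete the long edges. A component of what remains lies over one quadrant $Q$. It is the graph dual to the decomposition of a component of the preimage of $X_Q$ into its pieces over the sets $W_\rho\cap Q$, $\rho\subset Q$. This component of the preimage is simply connected by \eqref{eq:good}, so the graph is a tree.

Collapse each of these trees in the link to a point. The vertices of the resulting graph are the cosets of the four groups $\pi_1(X_Q)$, and its edges are the lifts of the convex sets $X_Q\cap X_{Q'}$. The graph is bipartite, because it maps to the $4$-cycle of quadrants. It has no multiple edges, because adjacent groups intersect trivially. So every embedded cycle in the link contains at least four long edges, which is the link condition. The other assertions follow from \eqref{eq:nerve} and Lemma~\ref{lem:weight}.
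\end{proof}

\subsection*{Two families of good arrangements}

\begin{lemma}\label{lem:central}
A balanced arrangement $\cB$ of real lines through the origin is good.
\end{lemma}

\begin{proof}
Let $\cB$ have $m$ lines, of which $k$ have positive slope, so that $0<k<m$. The space $X$ is a $\C^*$-bundle over a sphere with $m$ punctures, hence is aspherical.

The complex line $z_2=1$ meets $X_Q$ and $X_{Q'}$ in two half-planes, with $k$ and $m-k$ punctures. By van Kampen's theorem, $\pi_1(X_Q)$ and $\pi_1(X_{Q'})$ are free on the standard loops $\gamma_1,\ldots,\gamma_k$ and $\gamma_{k+1},\ldots,\gamma_m$ in these half-planes. The fundamental group of the punctured sphere is the amalgamated product of these two free groups along
\[
 \gamma_1\cdots\gamma_k=(\gamma_{k+1}\cdots\gamma_m)^{-1}.
\]
Therefore $ab=1$ implies $a=(\gamma_1\cdots\gamma_k)^e$ and $b=(\gamma_{k+1}\cdots\gamma_m)^e$ for some integer $e$. The loop $ab$ winds $e$ times around each line, so $e=0$.
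\end{proof}

\begin{lemma}\label{lem:affine}
A balanced real arrangement $\cB$ with bounded chambers is good.
\end{lemma}

\begin{proof}
Write points of $X$ as $x+iy$. Multiplication by $-i$ identifies $X$ with the complement of the complexification $\cB_\C$, and $y$ becomes the real part. The local arrangements of $\cB_\C$ at its vertices are central. By Lemmas~\ref{lem:link} and~\ref{lem:central}, $X$ is aspherical, and the complex $D=D(\cB_\C)$ over the $y$-plane is simply connected and satisfies the link condition.

It remains to prove \eqref{eq:good}. Choose a point $o$ in a chamber of $\cB$, and take $(0,1)+io$ as the base point. Through $o$ draw a line $\ell$ of negative slope and a line $\ell'$ of positive slope, both avoiding the vertices of $\cB$. Subdivide $D$ along their preimages, and define angles by the same rule as before. A new vertex over $o$ has as link a circle of length $2\pi$. A new vertex on an edge has a link consisting of two points joined by arcs of length $\pi$. So the link condition persists. A lift of the base point determines a vertex $\tilde o$ over $o$.

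We claim that for $1\ne a\in\pi_1(X_Q)$ there is a nonconstant edge path from $\tilde o$ to $a\tilde o$ which lies over $\ell$ and has no turning at its interior vertices.

The maps $x+iy\mapsto x+i(y+ux)$, $u\in\R$, preserve $X$, and every $x\in Q$ is transverse to $\ell$. Hence $X_Q$ deformation retracts onto $Y=X\cap(Q+i\ell)$. Subdivide $\ell$ at $o$ and at its intersections with the lines of $\cB$. Applying the construction of $D$ to the map $\widetilde Y\to\ell$ from the universal cover, we get a connected graph $T$ and a $\pi_1(Y)$-equivariant map from $T$ to the subdivided complex $D$. There are two kinds of vertices of $T$.
\begin{itemize}[leftmargin=*]
\item The vertex lies over $o$, or over $\ell\cap L$ with $L$ of negative slope. In the latter case $\vec L$ misses $Q$, so in both cases the part of $Y$ over the star is convex. The vertex thus has trivial stabilizer and exactly two edges. These project to opposite directions along $\ell$, so their images have distance at least $\pi$ in the link.
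\item The vertex lies over $\ell\cap L$ with $L$ of positive slope. The part of $Y$ over the star is homotopy equivalent to a meridian circle of $L$. So is the part of $X$ over the star of the edge of $\cB$ containing $\ell\cap L$, and the inclusion is a homotopy equivalence. Hence distinct edges of $T$ at this vertex enter distinct polygons of the unsubdivided complex $D$. Since $\ell$ and $L$ have slopes of opposite signs, each such edge makes the angle $\pi/2$ with both directions of $L$. So any two have distance $\pi$ in the link.
\end{itemize}
The element $a$ moves the base vertex of $T$. The image of a shortest path from this vertex to its translate proves the claim.

In the same way, $1\ne b\in\pi_1(X_{Q'})$ gives such a path over $\ell'$ from $a\tilde o$ to $ab\tilde o$. Suppose that $ab=1$ in $\pi_1(X)$ and $(a,b)\ne(1,1)$. We then obtain a nonconstant closed edge path in $D$. If only one of $a,b$ is nontrivial, it turns at most once. If both are, it turns twice, by $\pi/2$ each time. Its total turning is thus at most $\pi$, contrary to Lemma~\ref{lem:weight}.
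\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
The arrangement $\re\cA$ is a finite union of families of equally spaced parallel lines, in at least two directions. The same is true of each $\cB_v$. All of these are therefore locally finite with bounded chambers. Each $\cB_v$ is good by Lemma~\ref{lem:affine}, and Lemma~\ref{lem:link} applies.
\end{proof}

\section{The aspherical components}\label{sec:positive}

In case (a), the fiber $F_\tau(E)$ is a point or a punctured elliptic curve, so $\cP_1(\mu)$ is a \Kpi. We turn to the other cases.

\subsection*{Four points}

\begin{proposition}\label{prop:bc}
In cases \textup{(b)} and \textup{(c)}, the component $\cP_1(\mu)$ is a \Kpi.
\end{proposition}

\begin{proof}
Put $w=\bar\mu$. By Proposition~\ref{prop:transfer} and Theorem~\ref{thm:slopes}, it suffices to choose real coordinate axes for which $\cE(w,1/d)$ is balanced. Write $jk$ for the direction of the lines on which $x_j-x_k$ is constant.

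At an intersection point of the arrangement, either at least three of the $x_j$ coincide in $E$, or the four points form two distinct pairs $jk|lm$ in $E$. In the second case the directions $jk$ and $lm$ must differ, and therefore
\begin{equation}\label{eq:pairs}
 w_j+w_k\ne0,\qquad (w_j+w_k)(x_j-x_l)=\tau\quad\text{with $x_j\ne x_l$ in $E$}.
\end{equation}

In case (c), write $w=(a_1,a_2,-b_1,-b_2)$. Parameterize the space of directions $V(w,0)$ by
\[
 (x_1,x_2,x_3,x_4)=(a_2u,\,-a_1u,\,b_2v,\,-b_1v).
\]
The slope $v/u$ is positive for $13$ and $24$, negative for $14$ and $23$, infinite for $12$, and zero for $34$. After a small rotation of the axes, $12,13,24$ have positive slope and $34,14,23$ have negative slope. Every triple of indices then involves both signs, and so does $12|34$. The partitions $13|24$ and $14|23$ do not occur. Indeed, for them $|w_j+w_k|\le1/d$, so the first part of \eqref{eq:pairs} forces $d=1$ and $w_j+w_k=\pm1$. Then $\tau=0$, which contradicts the second part.

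Now suppose that (b) holds and (c) does not. Then $d=1$, and we may assume $w_1=\pm1$. The other three entries cannot all have the same sign, so we may also assume $w_4<0<w_2\le w_3$. Since $|w_4|=w_2+w_3\pm1$ and $w\ne(-1,1,1,-1)$, we have $w_2<|w_4|$ and $w_3\le|w_4|$. The projective coordinate $\vartheta=(x_4-x_2)/(x_3-x_2)$ on the set of directions takes the following values:
\[
\begin{array}{c|cccccc}
 &23&24&34&12&13&14\\ \hline
 \vartheta&\infty&0&1& w_3/|w_4| & 1-w_2/|w_4| & w_3/(w_2+w_3)
\end{array}
\]
Choose the axes so that, among these six directions, those with $0<\vartheta<1$ have positive slope and the others have negative slope. Then $13,14$ are positive and $23,24,34$ are negative. Hence $13|24$, $14|23$, and every triple containing the index $1$ involve both signs. If $12|34$ occurs, then $w_3<|w_4|$ by \eqref{eq:pairs}, so $12$ is positive and both signs appear. Finally, if $x_2=x_3=x_4$ in $E$, then $w_1=\pm1$ forces all four points to coincide, so this case is already covered.
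\end{proof}

\subsection*{The signature $(1,1,1;-1,-2)$}

For $(\theta_1,\theta_2,\theta_3,\kappa)\in\C^4$, put
\[
 A(\zeta)=\zeta^2-16\zeta+\kappa,\qquad B(\zeta)=\prod_{j=1}^3(\zeta-\theta_j),\qquad R=A^2+64B .
\]
Let $\mathcal U\subset\C^4$ be the set where neither $B$ nor $R$ has a repeated root.

\begin{lemma}\label{lem:normal}
The component $\cP_1(1,1,1;-1,-2)$ is isomorphic to $\mathcal U$.
\end{lemma}

\begin{proof}
Let $f$ be a function with divisor $z_1+z_2+z_3-p_1-2p_2$ on a genus-one curve $E$. Let $\zeta$ be a function with polar divisor $p_1+p_2$, and let $\iota$ be the involution of this double cover. Comparing poles, we see that $f+\iota^*f$ and $f\cdot\iota^*f$ are polynomials in $\zeta$ of degrees exactly $2$ and $3$. The roots of the second are $\theta_j=\zeta(z_j)$.

Rescaling $f$ by $\lambda$ and $\zeta$ by $\nu$ multiplies the two leading coefficients by $\lambda\nu^{-2}$ and $\lambda^2\nu^{-3}$. These characters define an automorphism of $(\C^*)^2$. We may also translate $\zeta$. So there is a unique choice of $f$ and $\zeta$ with
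\[
 f+\iota^*f=2A(\zeta),\qquad f\cdot\iota^*f=-64B(\zeta)
\]
for some $\kappa$. Then $\eta=f-A(\zeta)$ satisfies $\eta^2=R(\zeta)$, and $\zeta,\eta$ generate the function field. Since $E$ has genus one, $R$ has no repeated root. If $\theta_j=\theta_k$ with $j\ne k$, then $z_k=\iota z_j$, so $A(\theta_j)=0$ and $\theta_j$ is a repeated root of $R$. Hence we obtain a point of $\mathcal U$. Uniqueness of $f$ and $\zeta$ also shows that the marked curve has no nontrivial automorphism.

Conversely, given a point of $\mathcal U$, take $f=A(\zeta)+\eta$ on the genus-one curve $\eta^2=R(\zeta)$. It has a double pole at one point at infinity, and its norm is $-64B$. Hence it has a simple pole at the other point at infinity and one simple zero over each $\theta_j$. The two constructions are holomorphic and mutually inverse.
\end{proof}

\begin{proposition}\label{prop:F4}
The space $\mathcal U$ is covered by the complement of the complexified affine Weyl arrangement of type $F_4$. Consequently, $\cP_1(1,1,1;-1,-2)$ is a \Kpi.
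\end{proposition}

\begin{proof}
For $y\in\C^4$, put $a_j=2\cos2\pi y_j$ and
\begin{gather*}
 \theta_1=a_1a_2+a_3a_4,\qquad \theta_2=a_1a_3+a_2a_4,\qquad \theta_3=a_1a_4+a_2a_3,\\
 \theta_0=a_1a_2a_3a_4+\sum a_j^2,\qquad \kappa=8(\theta_1+\theta_2+\theta_3)-4\theta_0 .
\end{gather*}
The functions $\theta_j$ are familiar as the coefficients of the Fricke cubic surfaces, whose relation to $D_4$ is well known; see \cite{Ob04}.

The linear forms $\pm2y_j$ and $\pm y_1\pm y_2\pm y_3\pm y_4$ form a root system $\Phi$ of type $D_4$. The functions $\theta_0-8,\theta_1,\theta_2,\theta_3$ are the sums of $e^{2\pi i\lambda(y)}$ over the Weyl orbits of its four fundamental weights. Such orbit sums freely generate the ring of exponential invariants \cite[Chapter~VI, \S3.4, Theorem~1]{Bo}. Hence $y\mapsto(\theta_1,\theta_2,\theta_3,\kappa)$ is the quotient map $\C^4\to\C^4$ by the affine Weyl group of $\Phi$. This group acts properly, and freely away from the hyperplanes $\alpha(y)\in\Z$, $\alpha\in\Phi$. We now compute the preimage of $\mathcal U$.

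We have $\theta_1-\theta_2=(a_1-a_4)(a_2-a_3)$, and similarly for the other differences. So $B$ has a repeated root exactly when $y_j\pm y_k\in\Z$ for some $j\ne k$.

Let $\sigma_1,\ldots,\sigma_4$ be the elementary symmetric functions of the $a_j$. Then $\kappa=16\sigma_2-4\sigma_1^2-4\sigma_4$, and $B$ is the classical cubic resolvent
\[
 B=\zeta^3-\sigma_2\zeta^2+(\sigma_1\sigma_3-4\sigma_4)\zeta-(\sigma_1^2\sigma_4+\sigma_3^2-4\sigma_2\sigma_4).
\]
Put $C=\prod2\cos\pi y_j$ and $S=\prod2\sin\pi y_j$, so that $C^2=\prod(2+a_j)$ and $S^2=\prod(2-a_j)$. Comparing coefficients and then factoring the difference of squares gives
\begin{align*}
 R&=(\zeta^2+16\zeta+4\sigma_1^2-16\sigma_2-4\sigma_4)^2-16(\sigma_1\zeta-2\sigma_3)^2\\
  &=\bigl((\zeta+8+2\sigma_1)^2-4C^2\bigr)\bigl((\zeta+8-2\sigma_1)^2-4S^2\bigr).
\end{align*}
Thus $R$ has a repeated root exactly when $CS=0$ or $C\pm S\pm2\sigma_1=0$ for some choice of signs. The first condition says that some $2y_j$ is an integer. For the second, put $u_j=\frac12(y_1+y_2+y_3+y_4)-y_j$. Expanding in exponentials gives
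\[
 C+S+2\sigma_1=2\prod_j2\cos\pi u_j,\qquad C+S-2\sigma_1=2\prod_j2\sin\pi u_j .
\]
Replacing $y_1$ by $-y_1$ changes the sign of $S$ and gives the other two expressions. So the second condition says that some $y_1\pm y_2\pm y_3\pm y_4$ is an integer.

The preimage of $\mathcal U$ is therefore the complement of the hyperplanes $\alpha(y)\in\Z$ for $\alpha\in\Phi\cup\{\pm y_j\pm y_k\}$, and it covers $\mathcal U$. These $48$ forms make up a root system of type $F_4$. By the theorem of Paolini--Salvetti \cite{PS21}, the complement of every complexified affine Weyl arrangement is a \Kpi. Lemma~\ref{lem:normal} gives the last assertion.
\end{proof}

Since $\cP_1(-\mu)\cong\cP_1(\mu)$, this proves case (d) and completes the proof of Theorem~\ref{thm:main}.

\end{document}
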